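# The Kapovich–Kleiner classification for CAT(0) groups without isolated flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ act geometrically on a CAT(0) space $X$ with one-dimensional boundary, and suppose that $G$ does not split over a virtually cyclic subgroup. We prove that $\partial X$ is a circle, a Sierpiński carpet or a Menger curve if and only if it is locally connected. Nothing is assumed about the flats of $X$ or about rank one elements. In every dimension, we show that each local cut point of a locally connected boundary of a one-ended CAT(0) group belongs to a cut pair. We also derive local connectedness from a non-splitting hypothesis for relatively hyperbolic CAT(0) groups with arbitrary one-ended peripheral subgroups.

## 1. Introduction

CAT(0) spaces are assumed proper, and $\partial X$ carries the cone topology. Splittings are nontrivial, and finite groups count as virtually cyclic. A *Peano continuum* is a compact, connected, locally connected metrizable space. A point $\xi$ of such a space is a *local cut point* if $U\setminus\{\xi\}$ is disconnected for some connected open neighbourhood $U$ of $\xi$. A *cut pair* is a two-point set with disconnected complement.

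### Previous results

Kapovich and Kleiner [KK] proved that if a hyperbolic group has one-dimensional boundary and does not split over a virtually cyclic subgroup, then its boundary is a circle, a Sierpiński carpet or a Menger curve. Their proof uses Bowditch's theorem that local cut points produce splittings [Bo1].

Ruane asked for an extension to CAT(0) groups. Haulmark [H1] obtained the same conclusion for CAT(0) spaces **with isolated flats**, using the local connectedness theorem of Hruska and Ruane [HR]. To my knowledge, this has remained the most general result for visual boundaries.

Later work classifies one-dimensional *Bowditch* boundaries of relatively hyperbolic groups (Haulmark [H2], Dasgupta–Hruska [DH]), which are in general different spaces. It also characterizes the hyperbolic Coxeter groups with carpet or Menger boundary (Danielski–Kapovich–Świątkowski [DKS]).

For arbitrary CAT(0) groups the following is known.

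**Theorem PS** (Papasoglu–Swenson [PS, Theorems 1 and 2]). *Let a one-ended group $G$ act geometrically on a CAT(0) space $X$. Then $\partial X$ has no cut point. If $\partial X$ has a cut pair, then $G$ splits over a two-ended subgroup or is virtually a surface group.*

This says nothing about *local* cut points, a gap pointed out in [Św] and [H1].

### New results

**Theorem A.** *Let $G$ act geometrically on a CAT(0) space $X$ with $\dim\partial X=1$. Suppose that $G$ does not split over a virtually cyclic subgroup. Then $\partial X$ is a circle, a Sierpiński carpet or a Menger curve if and only if it is locally connected.*

Thus isolated flats is replaced by a condition that is necessary for the conclusion. That condition is not automatic: $F_2\times F_2$ satisfies the other hypotheses, and its boundary is the join of two Cantor sets.

Theorem A follows from the next two results.

**Theorem B.** *Let a one-ended group $G$ act geometrically on a CAT(0) space $X$ whose boundary is locally connected, of any dimension. Then every local cut point of $\partial X$ belongs to a cut pair. In particular, if $\partial X$ has a local cut point, then $G$ splits over a two-ended subgroup or is virtually a surface group.*

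**Theorem C.** *Let $X$ be a CAT(0) space with cocompact isometry group. If $\partial X$ is a one-dimensional Peano continuum without local cut points, then it is a Sierpiński carpet or a Menger curve.*

In [KK] and [H1], the step corresponding to Theorem C uses north–south dynamics. A general CAT(0) group need not provide this, so we give a different argument.

The last theorem has no local connectedness hypothesis.

**Theorem D.** *Let a one-ended group $G$ act geometrically on a CAT(0) space $X$. Suppose that $G$ is hyperbolic relative to a finite family $\mathcal P$ of proper one-ended subgroups, and does not split over an infinite-index subgroup of any $P\in\mathcal P$. Then $\partial X$ is locally connected.*

*If moreover $\dim\partial X=1$ and $G$ does not split over a virtually cyclic subgroup, then $\partial X$ is a circle, a Sierpiński carpet or a Menger curve.*

Suppose $X$ has isolated flats and $\dim\partial X=1$. Then $G$ is hyperbolic relative to virtually $\mathbb Z^2$ subgroups [HK], whose infinite-index subgroups are virtually cyclic. So, apart from the trivial case where $G$ is itself virtually $\mathbb Z^2$, the main theorem of [H1] is the case of Theorem D with virtually abelian peripheral subgroups.

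Section 7 determines exactly which right-angled Coxeter groups have carpet or Menger boundary. It also gives two groups with Menger boundary that contain $F_2\times F_2$, one of which is not relatively hyperbolic.

### Topological background

Let $Z$ be a one-dimensional Peano continuum without local cut points.

* If $Z$ is planar, it is a Sierpiński carpet (Whyburn [Wh]).
* If no nonempty open subset of $Z$ is planar, it is a Menger curve (Anderson [An]).

We also use two standard facts about a connected open subset $\Omega$ of any Peano continuum. It is arcwise connected, and each compact subset of $\Omega$ lies in a continuum contained in $\Omega$.

## 2. Dynamics on the boundary

In Sections 2–4, $G$ acts cocompactly by isometries on a noncompact CAT(0) space $X$. The action need not be proper.

Put $Z=\partial X$ and $\overline X=X\cup Z$. Fix a metric $\rho$ on $Z$ and a base point $o\in X$. Let $r_x$ be the unit speed geodesic from $o$ to $x\in\overline X$. We write $g_n\to z$ if $g_no\to z$; this does not depend on $o$. By cocompactness, every $z\in Z$ is such a limit. Two points of $Z$ are *opposite* if they are the ends of a geodesic line.

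**Lemma 2.1.** *For each $\xi\in Z$ there are $g_n\in G$ and opposite points $\eta,\xi'$ such that $g_n^{-1}\to\xi$, $g_n\to\eta$ and $g_n\xi\to\xi'$.*

*Proof.* Choose $g_n$ so that the points $g_nr_\xi(n)$ stay bounded. Then $g_n^{-1}\to\xi$. A subsequence of the geodesics $t\mapsto g_nr_\xi(n+t)$, $t\ge -n$, converges to a line $\ell$. Take $\eta=\ell(-\infty)$ and $\xi'=\ell(+\infty)$. ∎

The next lemma is a well-known special case of the $\pi$-convergence of [PS].

**Lemma 2.2.** *If $g_n\to a$, $g_n^{-1}\to b$, and $z$ is opposite to $b$, then $g_nz\to a$.*

*Proof.* We may put $o$ on a line from $z$ to $b$. Let $\beta_w$ be the Busemann function of $w\in Z$ that vanishes at $o$. Put $y_n=g_n^{-1}o$. Then $s_n=\beta_z(r_{y_n}(1))$ tends to $1$. By convexity, $\beta_z\circ r_{y_n}$ has slope at least $s_n$ after time $1$. Applying $g_n$, we get for each $T>0$ and all large $n$
$$\beta_{g_nz}\big(r_{g_no}(T)\big)\le -s_nT .$$
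So any accumulation point $z'$ of $(g_nz)$ satisfies $\beta_{z'}(r_a(T))\le -T$. On the closed $T$-ball about $o$, the function $\beta_{z'}$ attains its minimum $-T$ only at $r_{z'}(T)$ [BH, II.8.22]. Hence $z'=a$. ∎

The next lemma serves as a substitute for the convergence property of hyperbolic groups.

**Lemma 2.3.** *Let $f\colon Z\to N$ be a continuous map to a closed manifold. Let $g_n\to\eta$, and let $K\subset Z\setminus\{\eta\}$ be compact. Then $f\circ g_n^{-1}|_K$ is null-homotopic for all large $n$.*

*Proof.* Since $N$ is an absolute neighbourhood retract, $f$ extends over a neighbourhood of $Z$ in $\overline X$. Hence it extends over $\overline X\setminus B$ for some closed ball $B\subset X$.

The homotopy $K\times[0,\infty]\to\overline X$, $(k,t)\mapsto r_k(t)$, joins a constant map to the inclusion of $K$. Its image is compact and misses $\eta$. The balls $g_nB$ converge to $\eta$, so for large $n$ the image misses $g_nB$. Composing the homotopy with $f\circ g_n^{-1}$ proves the lemma. ∎

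Coning off an essential cycle, as in the next proof, is an idea used by Geoghegan and Ontaneda [GO].

**Lemma 2.4.** *Suppose $\dim Z=1$. For every $p\in Z$, every simple closed curve $C\subset Z$ contains a point opposite to $p$.*

*Proof.* Since $\dim Z=1$, the identity of $C\cong S^1$ extends to a map $Z\to C$ [HW, Theorem VI.4]. As above, it extends further over $\overline X\setminus B$ for some closed ball $B$. The identity of $C$ is not null-homotopic. So for each $x\in X$, some ray from $x$ to a point of $C$ meets $B$. Let $x\to p$. A subsequence of these rays converges to a line from $p$ to a point of $C$. ∎

The last lemma uses Eberlein's duality relation; compare [BB].

**Lemma 2.5.** *Suppose that $\dim Z=1$ and that every nonempty open subset of $Z$ contains a simple closed curve. Let $M\subset Z$ be a minimal nonempty closed $G$-invariant set. Then every point opposite to a point of $M$ has dense orbit in $Z$.*

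*Proof.* Let $D$ be the set of pairs $(a,b)\in Z\times Z$ such that $g_n\to a$ and $g_n^{-1}\to b$ for some sequence $(g_n)$. This set is closed and symmetric, and it projects onto both factors. Replacing $g_n$ by $hg_nk^{-1}$ shows that it is $G\times G$-invariant.

For $b\in Z$ put $M_b=\{a\in M:(a,b)\in D\}$. This set is closed and invariant, so it is empty or equal to $M$.

Fix $m\in M$, and let $b$ be opposite to $m$. If $(a,b)\in D$, then Lemma 2.2 gives $a=\lim g_nm\in M$. So $M_b=M$. Such points $b$ are dense by Lemma 2.4, and $D$ is closed. Hence $M\times Z\subset D$.

By symmetry, for each $a\in Z$ there are $g_n\to a$ with $g_n^{-1}\to m$. If $q$ is opposite to $m$, then $g_nq\to a$ by Lemma 2.2. ∎

## 3. Local cut points

**Proposition 3.1.** *If $Z$ is a Peano continuum, then every local cut point of $Z$ is a cut point or belongs to a cut pair.*

*Proof.* Let $U$ be a connected open neighbourhood of $\xi$ with $U\setminus\{\xi\}=A_0\sqcup A_1$, where the $A_i$ are open and nonempty. Since $U$ is connected, both $A_i$ accumulate at $\xi$. Choose $\delta>0$ so that the closed $\delta$-ball about $\xi$ lies in $U$. Define a continuous function $F\colon Z\setminus\{\xi\}\to\mathbb R$ by
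$$F(z)=\max\{0,\,1-\rho(z,\xi)/\delta\}\ \text{ on }A_1,\qquad F=0\ \text{ elsewhere}.$$
Then $F(z)\to i$ as $z\to\xi$ in $A_i$. So $F$ modulo $1$ extends to a continuous map $f\colon Z\to\mathbb R/\mathbb Z$.

Take $g_n,\eta,\xi'$ from Lemma 2.1 and put $\xi_n=g_n\xi$. Thus $\xi_n\to\xi'\ne\eta$. After passing to a subsequence, the $\xi_n$ are either pairwise distinct or all equal to $\xi'$.

Choose an open set $V\ni\xi'$ with $\eta\notin\overline V$. Its frontier $\operatorname{Fr}V$ is a compact subset of $Z\setminus\{\xi',\eta\}$. By local connectedness, it is covered by finitely many continua
$$W_1,\dots,W_k\subset Z\setminus\{\xi',\eta\}.$$
If $Z\setminus\{\xi',\eta\}$ is connected, we take $k=1$. Put $K=\overline V\cup W_1\cup\dots\cup W_k$.

For large $n$, the point $\xi_n$ lies in $V$ and in none of the $W_i$. By Lemma 2.3, for large $n$ the map $f\circ g_n^{-1}|_K$ has a continuous lift $H_n\colon K\to\mathbb R$. The function $H_n-F\circ g_n^{-1}$ on $K\setminus\{\xi_n\}$ is continuous and integer valued. Near $\xi_n$ it equals $H_n(\xi_n)-i$ on $g_nA_i$. Reducing modulo $2$ gives a locally constant function
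$$u_n\colon K\setminus\{\xi_n\}\to\mathbb Z/2 .$$
It takes both values in every neighbourhood of $\xi_n$, and it is constant on each $W_i$.

*Case 1: the $\xi_n$ are pairwise distinct.* There are at most $2^k$ possibilities for the values of $u_n$ on the $W_i$. So there are large $n\ne m$ with $u_n=u_m$ on $\operatorname{Fr}V$.

Define a function on $Z\setminus\{\xi_n,\xi_m\}$ to be $u_n+u_m$ on $\overline V$ and $0$ outside $V$. The two definitions agree on $\operatorname{Fr}V$, so this function is continuous. It is not constant, because $u_m$ is constant near $\xi_n$ while $u_n$ is not. Hence $\{\xi_n,\xi_m\}$ is a cut pair, and so is $\{\xi,g_n^{-1}\xi_m\}$.

*Case 2: $\xi_n=\xi'$ for all $n$.* If $\{\xi',\eta\}$ is a cut pair, then so is $\{\xi,g_n^{-1}\eta\}$. Otherwise $k=1$, and $u_n$ is constant on $\operatorname{Fr}V$. Extend $u_n$ from $\overline V\setminus\{\xi'\}$ to $Z\setminus\{\xi'\}$ by this constant. The extension is continuous and not constant. So $\xi'$ is a cut point, and therefore so is $\xi$. ∎

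**Proof of Theorem B.** Since $G$ is one-ended, $\partial X$ is connected. Combine Proposition 3.1 with Theorem PS. ∎

## 4. Proof of Theorem C

Assume that $Z$ is a one-dimensional Peano continuum without local cut points. By Anderson's theorem, we may assume that some nonempty open subset of $Z$ is planar. By Whyburn's theorem, it then suffices to show that $Z$ is planar.

Every nonempty connected open set $U\subset Z$ contains a simple closed curve. Indeed, take an arc in $U$ and an interior point $x$ of that arc. Its endpoints are joined by a second arc in the connected open set $U\setminus\{x\}$, and the union of the two arcs contains such a curve. So Lemmas 2.4 and 2.5 apply.

Let $S\subset S^2$ be the standard square carpet, and let $\Delta_1,\Delta_2,\dots$ be the components of $S^2\setminus S$. A *chart* is a homeomorphism from an open subset of $Z$ onto an open subset of $S$. Let $Z_0$ be the union of the domains of all charts. It is open and $G$-invariant.

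### Step 1: $Z_0$ is nonempty

By Bing's brick partition theorem [Bi], for each $\varepsilon>0$ a Peano continuum contains finitely many disjoint, connected, uniformly locally connected open sets of diameter less than $\varepsilon$ whose union is dense. So there is a nonempty, connected, uniformly locally connected open set $O\subset Z$ with planar closure.

We claim that each $y\in\overline O$ has arbitrarily small connected neighbourhoods in $\overline O$ that remain connected when $y$ is removed. For $y\in O$ this holds by our assumptions on $Z$.

Let $y\notin O$. By uniform local connectedness, $y$ has an open neighbourhood $N$ in $\overline O$ such that $N\cap O$ lies in a connected set $E\subset O$ of arbitrarily small diameter. Both $E\cup N$ and $(E\cup N)\setminus\{y\}$ lie between $E$ and $\overline E$, so both are connected. This proves the claim.

Thus $\overline O$ is a planar one-dimensional Peano continuum without local cut points. It is therefore a carpet, and $O\subset Z_0$.

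### Step 2: rims

We need the following local form of the familiar characterization of peripheral circles.

**Lemma 4.1.** *An arc $\alpha\subset S$ lies in some $\partial\Delta_i$ if and only if each point of $\alpha$ has arbitrarily small neighbourhoods $W$ in $S$ with $W\setminus\alpha$ connected.*

*Proof.* Let $p\in\alpha\subset\partial\Delta_i$. For large $k$, let $W$ be the union of the level-$k$ subcarpets containing $p$. There are at most three of them, and consecutive ones share a side that is not contained in $\partial\Delta_i$. Each meets $\alpha$ only in its outer square. The complement of the outer square in a carpet is connected and dense. Hence $W\setminus\alpha$ is connected.

Conversely, suppose that $\alpha$ lies in no $\partial\Delta_i$. By Sierpiński's theorem, an arc has no partition into countably many, and at least two, nonempty closed sets. Applying this to the subarcs of the interior of $\alpha$, we find an interior point $p$ of $\alpha$ that lies on no $\partial\Delta_i$.

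By the Schoenflies theorem, $\alpha$ divides a disc neighbourhood of $p$ in $S^2$ into two open half-discs. The set $S$ accumulates at $p$ from both sides, since otherwise a small half-disc would lie in one $\Delta_i$ and $p$ would lie on $\partial\Delta_i$. So $W\setminus\alpha$ is disconnected for all small neighbourhoods $W$ of $p$. ∎

By Lemma 4.1, a homeomorphism between open subsets of $S$ carries each arc of a circle $\partial\Delta_i$ in its domain into a single circle $\partial\Delta_j$.

Consider the sets $\varphi^{-1}(J)$, where $\varphi$ is a chart and $J$ is an open subset of some $\partial\Delta_i$. Let $\mathcal R\subset Z_0$ be their union. By the previous paragraph, these sets form a basis for a topology that makes $\mathcal R$ a second countable Hausdorff $1$-manifold without boundary. The inclusion $\mathcal R\to Z$ is continuous.

Call the components of this manifold *rims*. They are pairwise disjoint and are permuted by $G$. At least one rim is a circle, because every nonempty open subset of $S$ contains some $\partial\Delta_i$. We also have:

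**(F)** *No compact subset of $Z_0$ contains infinitely many pairwise disjoint arcs of the manifold $\mathcal R$ whose diameters are bounded away from zero.*

Otherwise, after passing to a subsequence and to subarcs, we may assume that the arcs lie in a compact subset of the domain of one chart. Their images in $S$ have diameters bounded away from zero, and each lies in one $\partial\Delta_i$. Since $\operatorname{diam}\Delta_i\to0$, infinitely many lie in the same circle. This is impossible.

### Step 3: $Z_0=Z$

Suppose not. Choose a minimal nonempty closed invariant set $M\subset Z\setminus Z_0$, a point $m\in M$, and a rim $C$ that is a circle. By Lemma 2.4, there are $q\in C$ opposite to $m$, and $q^*\in C$ opposite to $q$.

Lemma 2.1 gives $g_n\in G$ and opposite points $\eta,q'$ with
$$g_n^{-1}\to q,\qquad g_n\to\eta,\qquad g_nq\to q'.$$
By Lemma 2.2, both $g_nm$ and $g_nq^*$ converge to $\eta$. In particular $\eta\in M$. By Lemma 2.5, $q'$ has dense orbit. Since $Z_0$ is nonempty, open and invariant, $q'\in Z_0$.

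Take a closed ball about $q'$ that is contained in $Z_0$. It misses $\eta$. For large $n$, the rim $g_nC$ contains the point $g_nq$ near the centre of this ball, and the point $g_nq^*$ outside it. By (F), there are only finitely many distinct rims among the $g_nC$.

So one circle $C'\subset Z_0$ equals $g_nC$ for infinitely many $n$. Then $\eta=\lim g_nq^*\in C'\subset Z_0$. This contradicts $\eta\in M$.

### Step 4: $Z$ lies in a closed surface over which every $g\in G$ extends

*Every rim is a circle.* Suppose that $\lambda$ is a homeomorphism from $\mathbb R$ onto a rim. By (F), applied to the compact set $Z=Z_0$, the point $\lambda(t)$ converges in $Z$ to some $x$ as $t\to\infty$. A chart at $x$ maps a tail of $\lambda$ into a single $\partial\Delta_i$, and hence also maps $x$ into $\partial\Delta_i$. So $\lambda(t)\to x$ in the manifold $\mathcal R$. This is impossible, since $\lambda$ parametrizes a whole component.

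List the rims as $C_1,C_2,\dots$. By (F), their diameters tend to zero. Form the compact space
$$Y=(Z\times\{0\})\cup\bigcup_j C_j\times[0,1/j],$$
and let $\Sigma$ be obtained from $Y$ by collapsing each $C_j\times\{1/j\}$ to a point. The collapsed sets form a null sequence, so $\Sigma$ is compact and metrizable.

The space $\Sigma$ is connected, and is the union of $Z$ with cones $D_j$ over the $C_j$. For $z\in C_j$ and $t\in[0,1]$, write $[z,t]\in D_j$ for the image of $(z,t/j)$. Note that:

**(∗)** *If $j_n\to\infty$ and $x_n\in D_{j_n}$, then $x_n\to x$ if and only if $x\in Z$ and $C_{j_n}\to x$.*

Hence each $g\in G$ extends to a homeomorphism of $\Sigma$ by $[z,t]\mapsto[gz,t]$. The same construction, applied to $S$ and the circles $\partial\Delta_i$, gives $S^2$.

*The space $\Sigma$ is a surface.* For an open set $U\subset Z$, let $\widehat U\subset\Sigma$ consist of

* the set $U$;
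* the points $[z,t]$ with $z\in U\cap\mathcal R$ and $t<1$;
* the apexes of those $D_j$ with $C_j\subset U$.

The complement of $\widehat U$ is the image of the compact set $Y\cap((Z\setminus U)\times[0,1])$. So $\widehat U$ is open.

A chart $\varphi\colon U\to U'$ matches the rims contained in $U$ with the circles $\partial\Delta_i$ contained in $U'$. It therefore extends to a bijection $\widehat U\to\widehat{U'}\subset S^2$ by $[z,t]\mapsto[\varphi(z),t]$. This bijection is continuous on $U$ and on each $\widehat U\cap D_j$. By (∗), it is also continuous along sequences lying in distinct cones. So it is continuous, and the same argument applies to its inverse. The sets $\widehat U$, together with the open discs $D_j\setminus C_j$, cover $\Sigma$. Thus $\Sigma$ is a closed surface.

### Step 5: $\Sigma$ is a sphere

By Baire's theorem, there is a point $\eta\in Z$ on no rim. Choose $g_n\to\eta$.

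Let $\gamma$ be any loop in $\Sigma$. In a surface, the loops missing a given point form a dense open subset of the space of loops. By Baire's theorem, after a small homotopy $\gamma$ misses $\eta$ and all the apexes. Now push $\gamma$ into $Z$ by the homotopy $[z,t]\mapsto[z,(1-s)t]$, $s\in[0,1]$, which is continuous away from the apexes by (∗). We may therefore assume that $\gamma$ lies in $Z\setminus\{\eta\}$.

Apply Lemma 2.3 to the inclusion $Z\to\Sigma$. It shows that $g_n^{-1}\circ\gamma$ is null-homotopic in $\Sigma$ for large $n$. Since $g_n$ extends to a homeomorphism of $\Sigma$, the loop $\gamma$ is null-homotopic too.

Hence $\Sigma\cong S^2$, and its proper subset $Z$ is planar. This proves Theorem C. ∎

## 5. Proof of Theorem A

The circle, the carpet and the Menger curve are locally connected.

Conversely, suppose that $\partial X$ is locally connected. The group $G$ is infinite and does not split over a finite subgroup, so it is one-ended by Stallings' theorem. Thus $\partial X$ is a one-dimensional Peano continuum. If it has no local cut point, apply Theorem C.

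If it has a local cut point, then $G$ is virtually a surface group by Theorem B. In the hyperbolic case, $\partial X$ is the Gromov boundary of $G$, which is a circle. In the Euclidean case, the flat torus theorem [BH, II.7.1] shows that $X$ lies within bounded distance of a flat plane. So $\partial X$ is again a circle. ∎

## 6. Proof of Theorem D

By Theorem A, only local connectedness needs proof. If $\mathcal P$ is empty, this is the theorem of Bestvina–Mess, Bowditch and Swarup [BM, Sw]. So assume $\mathcal P\neq\emptyset$. As in [H1] and [HR], we use the action of a peripheral subgroup on the complement of its limit set.

Keep the notation $Z,o,r_x$ of Section 2, and let $\mathcal B$ be the Bowditch boundary of $(G,\mathcal P)$. For $P\in\mathcal P$, let $p\in\mathcal B$ be its fixed point and let $\Lambda\subset Z$ be the limit set of $Po$. We use the following known results.

**(R1)** There is a continuous equivariant surjection $\pi\colon Z\to\mathcal B$ with $\pi^{-1}(p)=\Lambda$ for each $P\in\mathcal P$. Its fibres over non-parabolic points are single points (Tran [Tr]). In particular, $\mathcal B$ is connected.

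**(R2)** Every $G$-orbit in $\mathcal B$ is dense. The stabilizer of $p$ is $P$, and it acts cocompactly on $\mathcal B\setminus\{p\}$ (Bowditch [Bo2]).

**(R3)** The space $\mathcal B$ is locally connected. Call a nondegenerate maximal subcontinuum not separated by any cut point of $\mathcal B$ a *block*. Blocks have no cut points. The incidence graph of cut points and blocks is a tree $\mathcal T$, the JSJ tree of cylinders for parabolic splittings relative to $\mathcal P$. In particular, $G$ splits over each edge stabilizer of $\mathcal T$ (Dasgupta–Hruska [DH, Theorems 1.1 and 1.2]).

**(R4)** There is a constant $R$ with the following two properties (Druţu–Sapir [DS], Sisto [Si, §1]).

1. Geodesics with both endpoints in $Po$ stay within $R$ of $Po$.
2. If $y\in Po$ is a nearest point to $x\in X$, then every geodesic from $x$ to a point of $Po$ passes within $R$ of $y$.

It suffices to show that every point of $Z$ has arbitrarily small connected neighbourhoods, not necessarily open.

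**Step 1: points over non-parabolic points.** Map a Cayley graph of $P$ properly and equivariantly into $X$. For each $n$, take the unbounded component of the complement of the $n$-ball in this graph, and then the closure of its image in $\overline X$. Since $P$ is one-ended, these are nested continua with intersection $\Lambda$. So $\Lambda$ is connected.

Thus $\pi$ is a closed surjection with connected fibres, and preimages of connected sets are connected. Suppose $\pi(\xi)$ is not parabolic. Then the preimages of small connected neighbourhoods of $\pi(\xi)$ are small connected neighbourhoods of $\xi$.

By equivariance, it remains to treat a point $\xi\in\Lambda$ for a fixed $P\in\mathcal P$.

**Step 2: $\mathcal B\setminus\{p\}$ has finitely many components.** The components are open, so by (R2) they fall into finitely many $P$-orbits. We may assume that $p$ is a cut point.

Let $\Omega$ be a component. By (R2), it contains a translate $gp$. Let $Q_1,\dots,Q_l$ be the blocks along the path from $p$ to $gp$ in $\mathcal T$. The set $(Q_1\setminus\{p\})\cup Q_2\cup\dots\cup Q_l$ is connected, misses $p$ and contains $gp$. So $Q_1\setminus\{p\}\subset\Omega$, and the stabilizer of the edge $(p,Q_1)$ preserves $\Omega$.

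This stabilizer is a subgroup of $P$ over which $G$ splits. By hypothesis, it has finite index in $P$. So the $P$-orbit of $\Omega$ is finite, as required.

Let $\Omega_1,\dots,\Omega_k$ be the components, and let $P_0\le P$ be the finite-index subgroup preserving each of them. Enlarge $R$ so that $r_x$ stays within $R$ of $P_0o$ for all $x\in P_0o\cup\Lambda$. Put
$$\Phi=\{s\in P_0: d(o,so)\le 2R+1\}.$$
This set is finite, and $P_0$ acts cocompactly on each $\Omega_i$. So there are continua $L_i\subset\Omega_i$ with $P_0L_i=\Omega_i$ and $sL_i\cap L_i\neq\emptyset$ for all $s\in\Phi$.

Put $K_i=\pi^{-1}(L_i)$ and $K=\bigcup_iK_i$. Each $K_i$ is a continuum, and $P_0K=Z\setminus\Lambda$.

**Step 3: translates of $K$ become small.** We prove:

**(N)** *If $h_n\in P_0$, $h_n\to\zeta$ and $z_n\in K$, then $h_nz_n\to\zeta$.*

Consider the nearest points in $Po$ to points on the rays $r_z$, $z\in K$. They lie within some distance $R'$ of $o$. Otherwise, by (R4)(2), these rays would pass within $R$ of an unbounded sequence in $Po$, and the compact set $K$ would meet $\Lambda$.

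By (R4)(2) and a limit argument, for $h\in P_0$ and $z\in K$ the ray from $h^{-1}o$ to $z$ passes within $R+R'$ of $o$. Hence $r_{h_nz_n}$ passes within $R+R'$ of $h_no$. This proves (N).

**Step 4: small connected neighbourhoods of $\xi\in\Lambda$.** The sets
$$V_T=\{x\in\overline X: d(o,x)>T,\ d(r_x(T),r_\xi(T))<1\},\qquad T>0,$$
form a neighbourhood basis at $\xi$. Let $Y_T\subset X$ be the union, over $x\in V_T\cap(P_0o\cup\Lambda)$, of the parts of the geodesics $r_x$ from time $T$ onwards. Put
$$H_T=\{h\in P_0: d(ho,y)\le R\text{ for some }y\in Y_T\},\qquad E_T=\overline{H_TK}\subset Z .$$

*The set $E_T$ is connected.* Any two points of $Y_T$ are joined by a chain in $Y_T$ with steps of length at most $1$, passing through $r_\xi(T)$. Every point of $Y_T$ is within $R$ of $P_0o$. So any two elements of $H_T$ are joined by a chain $(h_j)$ in $H_T$ with $h_j^{-1}h_{j+1}\in\Phi$. Hence each $H_TK_i$ is connected.

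Every point of $\Lambda\cap V_T$ is a limit of elements of $H_T$. By (N), the closure of each $H_TK_i$ contains $\Lambda\cap V_T$, and in particular contains $\xi$. So $E_T$ is connected.

*The set $E_T$ is a neighbourhood of $\xi$.* It contains $\Lambda\cap V_T$. Consider a sequence in $Z\setminus\Lambda$ converging to $\xi$, and write it as $h_nz_n$ with $h_n\in P_0$ and $z_n\in K$. Each set $hK$ is compact and misses $\xi$, so $h_n$ leaves every finite set. By (N), $\xi$ is the only accumulation point of $(h_no)$. So for large $n$ we have $h_no\in V_T$. Then $h_n\in H_T$, and $h_nz_n\in E_T$.

*The sets $E_T$ shrink to $\xi$.* As $T\to\infty$, the sets $Y_T$ converge to $\xi$ in $\overline X$, and therefore so do the sets $H_To$. Now apply (N).

This proves Theorem D. ∎

## 7. Applications to Coxeter groups

The *presentation graph* of a Coxeter group $W$ has the generators as vertices, with $s,t$ adjacent when $st$ has finite order. We use two facts.

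* If $W$ acts geometrically on a CAT(0) space $X$, then $\dim\partial X=\operatorname{vcd}W-1$ [Be].
* If $W$ splits over $E$, then $E$ contains a conjugate of $\langle C\rangle$ for some set $C$ of generators that separates the presentation graph [MT].

For right-angled $W$, a *virtual factor separator* is a pair of vertex sets $D\subset C$ such that $C$ separates the graph, $\langle C\setminus D\rangle$ is finite and commutes with $D$, and two non-adjacent generators outside $D$ commute with $D$.

Camp and Mihalik [CM, Theorem 1.1] proved the following. Suppose that $W$ is right-angled and one-ended, contains no $\mathbb Z^3$, and is not a visual product $D_\infty\times A$. Then its CAT(0) boundaries are all locally connected if there is no virtual factor separator, and none is locally connected otherwise.

**Corollary 7.1.** *Let a right-angled Coxeter group $W$ act geometrically on a CAT(0) space $X$. Then $\partial X$ is a Sierpiński carpet or a Menger curve if and only if all of the following hold:*

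1. *$\operatorname{vcd}W=2$;*
2. *$W$ is not virtually a surface group;*
3. *$W$ does not split over a virtually cyclic subgroup;*
4. *there is no virtual factor separator.*

*Proof.* Conditions 1 and 2 are clearly necessary. So is condition 3, because such a splitting disconnects $\partial X$ or produces a cut pair [PS, §1].

Assume 1–3. Then $W$ is one-ended and contains no $\mathbb Z^3$. If $W=D_\infty\times A$, then $A$ is infinite and virtually free, so $W$ splits over a two-ended subgroup, contrary to 3. Hence, by [CM], $\partial X$ is locally connected exactly when 4 holds. By Theorem PS, $\partial X$ is not a circle. Now apply Theorem A. ∎

In each example below, the Davis complex is two-dimensional and contains a convex product of two trivalent trees. So its boundary is one-dimensional and contains $K_{3,3}$. Both groups contain $F_2\times F_2$, so neither acts geometrically on a space with isolated flats.

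**Example 7.2.** Let $W$ be the right-angled Coxeter group on $a_1,\dots,a_6,b_1,\dots,b_6$, in which the commuting pairs are $a_i,b_j$ with $i\neq j$.

An induced subgraph with at least two vertices on one side and at least three on the other is connected. Let $C$ be a set that generates a virtually cyclic group, or that has the algebraic form required of a virtual factor separator. Then $C$ has at most four vertices on one side and at most two on the other, so it cannot separate the graph. By Corollary 7.1 and non-planarity, the boundary of the Davis complex is a Menger curve.

This group is not hyperbolic relative to any family of proper subgroups. Each subgroup $\langle a_i,a_j,b_k,b_l\rangle\cong D_\infty^2$ with four distinct indices would have to be parabolic. Any two of these subgroups are joined by a chain of such subgroups in which consecutive intersections are infinite. So they would all lie in one maximal parabolic subgroup, and together they generate $W$.

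**Example 7.3.** Let $W$ be the Coxeter group on $a_1,a_2,a_3,b_1,b_2,b_3,x$ with
$$m(a_i,b_j)=2,\qquad m(x,a_i)=m(x,b_j)=5,$$
and all other labels infinite.

No affine diagram has a label $5$, and $x$ commutes with no other generator. So Caprace's criterion [Ca] shows that $W$ is hyperbolic relative to the one-ended subgroup $P=\langle a_1,a_2,a_3\rangle\times\langle b_1,b_2,b_3\rangle$.

Every separating set contains $x$ together with all the $a_i$ or all the $b_j$. It therefore generates a group that is not virtually cyclic. This group contains an element of order $5$, so it is not conjugate into $P$ either. By Theorem D and non-planarity, the boundary of the Davis complex is a Menger curve.
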